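\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\e{\mathbf{e}}
\def\one{\mathbf{1}}

\title{When genetic drift favors sex and recombination at many loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study any number of linked loci under additive directional selection in a finite haploid population. Haplotype frequencies follow a Wright-Fisher diffusion that starts in linkage equilibrium. According to the Hill-Robertson theory of sex, drift then creates negative linkage disequilibrium, slows adaptation and favors recombination. For every sufficiently large population, with no restriction on the strengths of selection and recombination, we prove that expected disequilibria of all orders are negative, that adaptation is slowed at every locus, and that sexuals gain on asexuals. A weak codominant modifier that increases recombination is favored whenever there are at most three selected loci. The general theory is nevertheless false. Such a modifier can be selected against with four selected loci, and a rare recessive one with two. Outside the large-population regime, a sweep at a third locus can make the expected disequilibrium between two favored alleles positive, and tighter linkage can raise their chance of fixation.
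\end{abstract}

\noindent\textit{Keywords:} Hill-Robertson effect, evolution of sex, modifier of recombination, linkage disequilibrium, Wright-Fisher diffusion

\section{Introduction}

Recombination changes a population only if alleles at different loci are associated. In an infinite population without epistasis, selection creates no associations, so recombination has no effect on a population that starts without them (Maynard Smith, 1968). In a finite population, linked selected loci interfere with one another (Hill and Robertson, 1966). Felsenstein (1974) argued that this interference underlies the advantages of sex proposed by Fisher (1930) and Muller (1932), and it has become a leading explanation for sex and recombination (Otto, 2009). The theory makes three assertions about drift combined with non-epistatic directional selection:
\begin{itemize}
\item[(i)] favored alleles are negatively associated on average, and they spread more slowly than they would alone;
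\item[(ii)] a sexual population gains on an otherwise identical asexual competitor;
\item[(iii)] within a population, an allele that increases recombination rises in frequency.
\end{itemize}
Here we determine how far these assertions hold.

The analytical support for them comes mainly from models with two selected loci. Barton (1995), Otto and Barton (1997) and Roze and Barton (2006) studied interfering beneficial mutations. The work closest to ours is Barton and Otto (2005), who expanded a model of two selected loci and a modifier to first order in $1/N$, where $N$ is the population size. They evaluated the resulting recursions numerically and under further approximations, and found selection for recombination. Roze (2021) obtained corresponding formulas for deleterious mutations and extended them to a chromosome by summing over pairs of loci. Simulations have also supported the theory (Felsenstein and Yokoyama, 1976; Otto and Barton, 2001; Iles et al., 2003; Keightley and Otto, 2006). A sum over pairs omits the higher-order associations, which contribute at the same order in $1/N$. To our knowledge, the sign of the complete first-order term has not been determined for general selection and linkage.

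Let the loci form a finite set $\Lambda$ of consecutive integers. A haplotype is an element $h\in\{0,1\}^\Lambda$, and the state of the population is a probability vector $x=(x_h)$. We write $\langle x,f\rangle=\sum_h x_hf(h)$, and $x_A$ for the marginal of $x$ on $A\subseteq\Lambda$. Malthusian fitness is $w_t(h)=\sum_{k\in S}s_k(t)h_k$, where $S$ is the set of selected loci and each $s_k$ is continuous and positive. Thus allele $1$ is always the favored allele. Unless a modifier is present, $S=\Lambda$. At locus $k\in S$, mutations $0\to1$ and $1\to0$ occur at rates $\mu_k,\nu_k\ge0$, and $\mathcal Mx$ denotes the resulting change in $x$. Crossovers in \emph{gap} $j$, which lies between loci $j$ and $j+1$, occur at rate $r_j\ge0$. With $A_j=\{k\in\Lambda:k\le j\}$, an infinite population evolves by $\dot x=F_t(x)$, where
\begin{equation}\label{eq:F}
F_t(x)=\bigl(w_t-\langle x,w_t\rangle\bigr)x+\mathcal Mx+\sum_j r_j\bigl(x_{A_j}\otimes x_{\Lambda\setminus A_j}-x\bigr).
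\end{equation}
A population of size $N$ is described by a diffusion $X$ on the simplex with generator
\begin{equation}\label{eq:gen}
F_t\cdot\nabla+\frac1N\Delta,\qquad
\Delta=\frac12\sum_{h,h'}x_h\bigl(1_{\{h=h'\}}-x_{h'}\bigr)\partial_h\partial_{h'} .
\end{equation}
The initial state $x_0$ is always in linkage equilibrium. That is, it is a product measure, with allele frequencies in $(0,1)$. We write $P_k(x)=\langle x,h_k\rangle$ for the frequency of allele $1$ at locus $k$. For $|U|\ge2$, the disequilibrium $D_U(x)$ is the joint cumulant of $(h_k)_{k\in U}$ under $x$. For two loci this is the usual covariance.

In Sections~\ref{sec:exp} and \ref{sec:large}, all rates, the initial state and a time $T>0$ are arbitrary but fixed, and $N$ is large. We find that assertions (i) and (ii) then hold for any number of loci (Theorems~\ref{T:HR} and \ref{T:sex}). Assertion (iii) holds for weak codominant modifiers if there are at most three selected loci. It holds for any number of loci if the modifier acts only near itself or if the resident population does not recombine (Theorem~\ref{T:mod}). It fails for rare recessive modifiers with two selected loci (Theorem~\ref{T:rec}). It also fails for codominant modifiers with four selected loci, when the strength of selection varies in time (Theorem~\ref{T:four}). In Section~\ref{sec:sweep} we show that assertion (i) is false if $N$ is not required to be large, even for three loci under constant selection (Theorem~\ref{T:sweep}).

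\section{Expansions around linkage equilibrium}\label{sec:exp}

This section reduces the effect of drift to second derivatives of the deterministic flow, then proves an inequality that controls their signs.

\subsection{The first-order effect of drift}

Let $\Phi_{u,t}$ be the flow of $F$ and let $x_t=\Phi_{0,t}(x_0)$. Call a vector field \emph{regular} if it is smooth in $x$, with all derivatives continuous in $(t,x)$, and its flow preserves the simplex. The field \eqref{eq:F} is regular. The following small-noise expansion is of a standard kind.

\begin{lemma}\label{L:exp}
Suppose that the field $F$ in \eqref{eq:gen} is Lipschitz in $x$, uniformly for $t\le T$, and agrees with a regular field in a neighborhood of the path $(x_t)_{t\le T}$. Then for every smooth $f$,
\[
\E f(X_T)=f(x_T)+\frac1N\int_0^T\Delta(f\circ\Phi_{u,T})(x_u)\,du+O(N^{-2}).
\]
\end{lemma}

We use centered multilocus moments, as in Barton and Turelli (1991), with a time-dependent scaling. Let $p_k(t)$ and $\ell_k(t)$ solve
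\[
\dot p_k=s_kp_k(1-p_k)+\mu_k(1-p_k)-\nu_kp_k,\qquad
\dot\ell_k=\bigl[s_k(1-2p_k)-\mu_k-\nu_k\bigr]\ell_k,
\]
with $p_k(0)=P_k(x_0)$ and any $\ell_k(0)>0$. Put
\[
\xi_k=\frac{h_k-p_k}{\ell_k},\qquad \sigma_k=s_k\ell_k,\qquad
\gamma_U=\prod_{k\in U}\frac{p_k(1-p_k)}{\ell_k^2},\qquad m_U=\langle x,\xi^U\rangle .
\]
A set used as an exponent denotes a product, so $\xi^U=\prod_{k\in U}\xi_k$ and $m_\emptyset=1$. At each time, $m=(m_U)_{U\ne\emptyset}$ is a system of affine coordinates on the simplex. Let $\e_W$ be the unit vector in coordinate $W$. We abbreviate $U\cup\{k\}$ to $U+k$ and $m_{\{k\}}$ to $m_k$. Gap $j$ \emph{splits} $U$ if $U$ has loci on both sides of it, and $r(U)$ is the sum of $r_j$ over these gaps.

\begin{lemma}\label{L:coord}
In these coordinates, $\dot x=F_t(x)$ becomes
\begin{equation}\label{eq:m}
\dot m_U=\sum_{k\notin U}\sigma_km_{U+k}-m_U\sum_k\sigma_km_k
+\sum_{j\text{ splits }U}r_j\bigl(m_{U\cap A_j}m_{U\setminus A_j}-m_U\bigr).
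\end{equation}
The path $x_t$ is the solution $m\equiv0$, and for smooth $f$,
\begin{equation}\label{eq:master}
\E f(X_T)=f(x_T)+\frac1N\sum_{W\neq\emptyset}\int_0^T\gamma_W(u)\,[\eps^2]f\;du+O(N^{-2}).
\end{equation}
Here $[\eps^2]f$ is the coefficient of $\eps^2$ in the value of $f$ at time $T$, along the solution with $m(u)=\eps\,\e_W$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

\subsection{A comparison inequality for the second variation}

For non-empty sets, write $V<V'$ if $\max V<\min V'$. Call $V$ and $V'$ \emph{separated} if $V<V'$ or $V'<V$. For vectors $a,a'$ indexed by non-empty sets, define
\[
(a*a')_U=\sum_{(V,V')}a_Va'_{V'},\qquad
(\mathcal La)_U=\sum_{k\notin U}\sigma_ka_{U+k}-r(U)a_U,
\]
where the first sum is over ordered pairs of separated sets with union $U$. The operator $\mathcal L$ is the linearization of \eqref{eq:m} at $0$. Its off-diagonal entries are non-negative, so a solution of $\dot a\ge\mathcal La$ that starts non-negative stays non-negative.

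The two quadratic terms in \eqref{eq:m} have opposite signs. A crossover can only join separated sets of loci, and this bounds the effect of the positive term.

\begin{lemma}[Comparison]\label{L:comp}
Assume $\sigma_k\ge0$ for all $k$. Start \eqref{eq:m} at time $u$ from $\eps a(u)+\eps'a'(u)$, where $a(u),a'(u)\ge0$. Let $a(t)$, $a'(t)$ and $e(t)$ be the coefficients of $\eps$, $\eps'$ and $\eps\eps'$ in $m(t)$, and put $d=a*a'-e$. Then $a,a',d\ge0$ for $t\ge u$, and
\begin{equation}\label{eq:d}
\dot d_U\ge(\mathcal Ld)_U+\sum_{k\in U}\sigma_k(a_ka'_U+a'_ka_U),
\end{equation}
with equality when all $\sigma_k$ vanish.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:m} gives $\dot a=\mathcal La$ and $\dot a'=\mathcal La'$, so $a,a'\ge0$. It also gives $e(u)=0$ and
\begin{equation}\label{eq:e}
\dot e_U=(\mathcal Le)_U-\sum_k\sigma_k(a_ka'_U+a'_ka_U)+Q_U,
\end{equation}
where $Q_U=\sum_{j\text{ splits }U}r_j(a_{U\cap A_j}a'_{U\setminus A_j}+a'_{U\cap A_j}a_{U\setminus A_j})$.

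If $V,V'$ are separated with union $U$, then $r(U)-r(V)-r(V')$ is the total rate of the gaps between $V$ and $V'$. These are exactly the gaps $j$ with $\{V,V'\}=\{U\cap A_j,U\setminus A_j\}$. Therefore
\begin{equation}\label{eq:star}
\frac{d}{dt}(a*a')_U=\Sigma_U-r(U)(a*a')_U+Q_U,
\end{equation}
where
\[
\Sigma_U=\sum_{(V,V')}\Bigl(\sum_{k\notin V}\sigma_ka_{V+k}a'_{V'}+\sum_{k\notin V'}\sigma_ka_Va'_{V'+k}\Bigr).
\]
Let $k\notin U$, and take a separated pair with union $U+k$. Either one of its members is $\{k\}$, or deleting $k$ leaves a separated pair with union $U$. Hence
\[
\sum_{k\notin U}\sigma_k(a*a')_{U+k}\le\Sigma_U+\sum_{k\notin U}\sigma_k(a_ka'_U+a'_ka_U).
\]
Subtracting \eqref{eq:e} from \eqref{eq:star} and using this bound gives \eqref{eq:d}, with equality if $\sigma=0$. Since $d(u)=a(u)*a'(u)\ge0$, it follows that $d\ge0$.
\end{proof}

Take $a(u)=a'(u)=\e_W$, and write $c=a$ and $q=d/2$. The solution used in \eqref{eq:master} then satisfies
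\begin{equation}\label{eq:cq}
m_U=\eps c_U+\eps^2\Bigl(\sum_{V<V',\;V\cup V'=U}c_Vc_{V'}-q_U\Bigr)+O(\eps^3),\qquad c,q\ge0 .
\end{equation}
Because $\sigma_k>0$ on $S$, downward induction on $U$ in $\dot c=\mathcal Lc$, followed by \eqref{eq:d}, shows that
\begin{equation}\label{eq:strict}
c_U(t)>0\quad\text{and}\quad q_U(t)>0\qquad\text{if }\emptyset\ne U\subseteq W\subseteq S\text{ and }t>u.
\end{equation}

\section{Interference, sex and recombination in large populations}\label{sec:large}

We now take the three assertions in turn.

\subsection{Assertion (i): disequilibrium and the response to selection}

Let $P_k^\circ(t)$ be the frequency of allele $1$ in the model that consists of locus $k$ alone, with the same $N$, $s_k$, $\mu_k$, $\nu_k$ and initial frequency.

\begin{thm}[Hill-Robertson effect at many loci]\label{T:HR}
Suppose $S=\Lambda$ and $|S|\ge2$. For every $U\subseteq S$ with $|U|\ge2$ and every $k\in S$, there are constants $C_U,C_k>0$ such that
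\[
\E D_U(X_T)=-\frac{C_U}{N}+O(N^{-2}),\qquad
\E P_k(X_T)=\E P_k^\circ(T)-\frac{C_k}{N}+O(N^{-2}).
\]
\end{thm}

\begin{proof}
The formula for cumulants in terms of moments gives
\[
D_U=\ell^U\Bigl(m_U-\sum_{\{V,V'\}}m_Vm_{V'}\Bigr)+O(|m|^3),
\]
where the sum is over all partitions of $U$ into two non-empty sets. These include the separated ones. So \eqref{eq:cq} yields $[\eps^2]D_U\le-\ell^Uq_U\le0$ for all $W$ and $u$. By \eqref{eq:strict}, $q_U>0$ when $W=U$. The first statement follows from \eqref{eq:master}.

Next, $P_k=p_k+\ell_km_k$, so $[\eps^2]P_k=-\ell_kq_k\le0$. For $W=\{k\}$, only $m_k$ is non-zero and it solves $\dot m_k=-\sigma_km_k^2$. This term of \eqref{eq:master} is therefore the whole first-order term of $\E P_k^\circ(T)$. The remaining terms are non-positive, and those with $W\supsetneq\{k\}$ are negative by \eqref{eq:strict}.
\end{proof}

\subsection{Assertion (ii): sexuals in competition with asexuals}

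Each individual now also belongs to a heritable class, either sexual ($i=1$) or asexual ($i=0$). The state is $x=(x^1,x^0)$, and $y_i$ is the total mass of $x^i$. Selection, mutation and drift act on the whole population and ignore the class. Asexuals do not recombine. Sexuals mate among themselves, and we allow any pattern of recombination: the last term of \eqref{eq:F} is replaced by
\begin{equation}\label{eq:sexrec}
\sum_{\emptyset\ne A\subsetneq S}\rho_A\,\frac{1}{y_1}\bigl(x^1_A\otimes x^1_{S\setminus A}-y_1x^1\bigr),
\end{equation}
where the rates $\rho_A\ge0$ are not all zero. This includes multiple crossovers, several chromosomes and facultative sex. Both classes start with the same product distribution of haplotypes.

\begin{thm}[Advantage of sex]\label{T:sex}
If the sexuals start at frequency $y\in(0,1)$, then $\E y_1(T)=y+C/N+O(N^{-2})$ for some $C>0$.
\end{thm}

\begin{proof}
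The field \eqref{eq:sexrec} is Lipschitz. Replacing $1/y_1$ by a smooth non-negative function that equals $1/y_1$ for $y_1\ge y/2$ gives a regular field. Along the deterministic path, $y_1=y$ and both classes have the product distribution with frequencies $p_k(t)$. Hence Lemma~\ref{L:exp} applies.

Let $m^i$ be the coordinates of $x^i/y_i$. Each $m^i$ solves \eqref{eq:m}, with the sets $A$ and rates $\rho_A$ in place of $A_j$ and $r_j$ if $i=1$, and with no recombination if $i=0$. Started from $y_1(u)=y$,
\begin{equation}\label{eq:y}
y_1(T)=\frac{yM^1(T)}{yM^1(T)+(1-y)M^0(T)},\qquad M^i(t)=\exp\int_u^t\sum_k\sigma_km^i_k .
\end{equation}
Use $y_1$ and the numbers $y_im^i_W$ as affine coordinates. Along the deterministic path, their covariance matrix in \eqref{eq:gen} is diagonal, with entries $y(1-y)$ and $y_i\gamma_W$. A change in $y_1$ alone changes $y_1(T)$ linearly. Thus
\[
C=\sum_W\int_0^T\gamma_W(u)\sum_{i}\frac1{y_i}[\eps^2]_i\,y_1(T)\,du,
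\]
where $[\eps^2]_i$ refers to the solution with $m^i(u)=\eps\e_W$ and $m^{1-i}(u)=0$.

For the sexuals, put $M_U=M^1m^1_U$, including $U=\emptyset$. Then
\[
\dot M_U=\sum_{k\notin U}\sigma_kM_{U+k}+\sum_A\rho_A\Bigl(\frac{M_{U\cap A}M_{U\setminus A}}{M_\emptyset}-M_U\Bigr),
\]
where the last sum is over those $A$ for which $U\cap A$ and $U\setminus A$ are both non-empty. The coefficients of $\eps$ solve a linear system with non-negative off-diagonal entries, in which the $\rho_A$ enter only as negative diagonal terms. So they are non-negative and non-increasing in the $\rho_A$. The coefficients of $\eps^2$ start at zero and solve the same system with a non-negative source. Hence $M^1(T)=1+\eps\beta+\eps^2\beta'+O(\eps^3)$ with $\beta,\beta'\ge0$.

For the asexuals the corresponding system is linear, so $M^0(T)=1+\eps\beta_0$ exactly, and $\beta_0\ge\beta$. If $W=\{k,l\}$ is divided by some $A$ with $\rho_A>0$, then the coefficient of $\eps$ in $M_W$ decays for sexuals and not for asexuals, so $\beta_0>\beta$. Expanding \eqref{eq:y} gives
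\[
\sum_i\frac1{y_i}[\eps^2]_i\,y_1(T)=(1-y)\beta'+y(1-y)(\beta_0^2-\beta^2).
\]
This is non-negative for every $W$ and positive for at least one.
\end{proof}

The two terms in the last display have separate meanings. Sex raises the mean growth of a class and lowers the variance of its growth. The second is an advantage for the reason given by Gillespie (1974).

\subsection{Assertion (iii): a modifier of recombination}

Following Nei (1967), we add a locus that controls recombination. It is locus $0$, and $S=\Lambda\setminus\{0\}$ may have loci on either side of it. Locus $0$ has no selection and no mutation, and its allele $1$ starts at frequency $y$. We take $\ell_0=1$, so that $\xi_0=h_0-y$, $\sigma_0=0$ and $\gamma_{\{0\}}=H:=y(1-y)$. The last term of \eqref{eq:F} is replaced by
\[
\sum_j\sum_{h,h'}x_hx_{h'}\bigl[r_j+\delta\,\kappa_j\,\theta(h_0,h_0')\bigr]\bigl(\one_{h\circ_jh'}-\one_h\bigr).
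\]
Here $\one_h$ is the unit mass at $h$, and $h\circ_jh'$ agrees with $h$ on the side of gap $j$ that contains locus $0$ and with $h'$ on the other side. The modifier is \emph{codominant} if $\theta(i,i')=i+i'$ and \emph{recessive} if $\theta(i,i')=ii'$. We assume that $\delta\ge0$, that all $\kappa_j\ge0$, and that $\kappa_j>0$ for some gap that splits $S$.

This term vanishes at product measures, so the path $x_t$ does not depend on $\delta$. Formula \eqref{eq:master} therefore holds with the modified flow, and
\[
\E P_0(X_T)=y+G(\delta)/N+O(N^{-2})
\]
for a smooth function $G$. We show below that $G(0)=0$. Say that increased recombination is \emph{favored} if $G'(0)>0$ and \emph{disfavored} if $G'(0)<0$. In either case, for each small $\delta>0$ and all sufficiently large $N$, $\E P_0(X_T)-y$ has the sign of $G'(0)$.

\subsubsection{The selection gradient}

For $U\subseteq S$ write $\zeta_U=m_{U+0}$, and from now on let $m$ denote only the coordinates indexed by subsets of $S$. When $\delta=0$, equation \eqref{eq:m} is closed in $m$, and it is linear and homogeneous in $\zeta$. The final change in the modifier frequency, as a function of the state at time $t$, thus has the form
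\begin{equation}\label{eq:V}
\zeta_\emptyset(T)=\sum_{U\subseteq S}\zeta_U(t)\,v_U(t,m(t)).
\end{equation}
Put $v_U=v_U(t,0)$ and $B_{U,U'}=\partial v_U(t,m)/\partial m_{U'}$ at $m=0$.

\begin{lemma}\label{L:B}
Let $U,U'\subseteq S$ with $U'\ne\emptyset$, and let $t<T$. Then $v_U>0$ and $B_{U,U'}\le0$. If $U$ and $U'$ are disjoint and no gap with $r_j>0$ splits both $U+0$ and $U'$, then $B_{U,U'}=-v_{U\cup U'}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:comp} from time $t$ with initial vectors $\e_{U+0}$ and $\e_{U'}$. Then $v_U=a_{\{0\}}(T)$, which is positive because $\sigma_k>0$ on $S$. Since $a*a'$ vanishes on singletons, $B_{U,U'}=e_{\{0\}}(T)=-d_{\{0\}}(T)\le0$.

For the last claim, let $m'$ and $m''$ be the solutions of \eqref{eq:m} on $\Lambda$ started from $\eps\e_{U+0}$ and $\eps'\e_{U'}$. They are supported on subsets of $U+0$ and of $U'$ respectively. Assign the value $m'_Am''_{A'}$ to $A\cup A'$, for $A\subseteq U+0$ and $A'\subseteq U'$, and assign zero to all other sets. This again solves \eqref{eq:m}. The selection terms obey the product rule, and each gap with $r_j>0$ acts on at most one of the two factors. The coordinate $\{0\}$ of this solution does not depend on $\eps'$. By \eqref{eq:V}, its coefficient of $\eps\eps'$ at time $T$ is $B_{U,U'}+v_{U\cup U'}$, which must therefore vanish.
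\end{proof}

Fix a gap $j$, a non-empty $W\subseteq S$ and times $u<t<T$. Let $c$ and $q$ be as in \eqref{eq:cq}. Let $(g_U)_{U\subseteq S}$ solve
\begin{equation}\label{eq:g}
\dot g_U=\sum_{k\in S\setminus U}\sigma_kg_{U+k}-r(U+0)g_U,\qquad g_U(u)=1_{\{U=W\}}.
\end{equation}
Let $U^n$ be the part of $U$ on the same side of gap $j$ as the modifier, and let $U^f=U\setminus U^n$. In the following sums, $U$ ranges over the subsets of $S$ that are split by $j$, and $U'$ over all non-empty subsets of $S$:
\begin{align*}
I_1&=\sum_Uv_Uq_U-\sum_{U,U'}c_Uc_{U'}\bigl(B_{U,U'}+1_{\{U,U'\text{ separated}\}}\,v_{U\cup U'}\bigr),\\
I_2&=\sum_Uv_Ug_{U^n}g_{U^f}-\sum_{U,U'}g_Ug_{U'}B_{U',U},\\
I_3&=\sum_Uv_U\bigl(g_{U^n}g_{U^f}-g_\emptyset g_U\bigr).
\end{align*}
All factors are evaluated at time $t$. Finally, set
\[
\mathcal I_i=\sum_j\kappa_j\sum_{\emptyset\ne W\subseteq S}\int_0^T\gamma_W(u)\int_u^TI_i\,dt\,du .
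\]
These three numbers do not depend on $y$.

\begin{prop}\label{P:grad}
We have $G(0)=0$. For a codominant modifier, $G'(0)=H(\mathcal I_1+\mathcal I_2)$. For a recessive modifier, $G'(0)=H\bigl[y(\mathcal I_1+\mathcal I_2)+(1-2y)\mathcal I_3\bigr]$.
\end{prop}

\begin{proof}
Formula \eqref{eq:master} involves two kinds of starting direction. When $\delta=0$, they give the following solutions.
\begin{itemize}
\item[(a)] Direction $W\subseteq S$ has weight $\gamma_W$. Here $\zeta\equiv0$, and $m$ is given by \eqref{eq:cq}.
\item[(b)] Direction $W+0$ has weight $H\gamma_W$. Here $m\equiv0$ and $\zeta=\eps g$.
\end{itemize}
The direction $\{0\}$ only changes $y$, and contributes nothing for any $\delta$. In both cases $\zeta_\emptyset(T)$ is linear in $\eps$, so $G(0)=0$.

Let $R$ be the coefficient of $\delta\kappa_j$ in the vector field, in our coordinates. By variation of constants and \eqref{eq:V}, the derivative of $\zeta_\emptyset(T)$ in $\delta$ at $\delta=0$ is $\sum_j\kappa_j\int_u^T\Psi\,dt$, where
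\[
\Psi=\sum_{U\subseteq S}v_U(t,m)R_{U+0}+\sum_{U\subseteq S}\;\sum_{\emptyset\ne U'\subseteq S}\zeta_U\frac{\partial v_U}{\partial m_{U'}}(t,m)\,R_{U'}
\]
is evaluated along solution (a) or (b). We need $[\eps^2]\Psi$.

Write $\xi_0'=h_0'-y$. The two choices of $\theta$ are $2y+(\xi_0+\xi_0')$ and $y^2+y(\xi_0+\xi_0')+\xi_0\xi_0'$, and $R$ is linear in $\theta$. For a monomial $\theta=\xi_0^i(\xi_0')^l$ and $U\subseteq S$,
\[
R_U=m^{(i)}_{U^n}m^{(l)}_{U^f}-m^{(i)}_Um^{(l)}_\emptyset,\qquad
R_{U+0}=m^{(i+1)}_{U^n}m^{(l)}_{U^f}-m^{(i+1)}_Um^{(l)}_\emptyset,
\]
where $m^{(i)}_U=\langle x,\xi_0^i\xi^U\rangle$. Thus $m^{(0)}_U=m_U$, $m^{(1)}_U=\zeta_U$ and $m^{(2)}_U=Hm_U+(1-2y)\zeta_U$.

In case (a), the terms $\theta=1$ and $\theta=\xi_0\xi_0'$ give $\Psi=0$. The term $\theta=\xi_0+\xi_0'$ gives
\[
\Psi=H\sum_{U\text{ split by }j}v_U(t,m)\bigl(m_{U^n}m_{U^f}-m_U\bigr).
\]
Among the separated pairs with union $U$, one is $\{U^n,U^f\}$. In each of the others, $j$ splits exactly one member. So by \eqref{eq:cq},
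\[
m_{U^n}m_{U^f}-m_U=-\eps c_U+\eps^2\Bigl(q_U-\sum c_Vc_{V'}\Bigr)+O(\eps^3),
\]
where the sum is over separated $(V,V')$ with union $U$ and with $V$ split by $j$. Since $v_U(t,m)=v_U+\eps\sum_{U'}B_{U,U'}c_{U'}+O(\eps^2)$, we obtain $[\eps^2]\Psi=HI_1$.

In case (b), the term $\theta=1$ makes $\Psi$ linear in $\eps$. For $\theta=\xi_0\xi_0'$ we have $R_U=O(\eps^2)$, and $[\eps^2]\Psi=(1-2y)I_3$. For $\theta=\xi_0+\xi_0'$ we have $R_U=-\eps g_U1_{\{j\text{ splits }U\}}$ and $[\eps^2]R_{U+0}=g_{U^n}g_{U^f}-g_\emptyset g_U$. Hence
\[
[\eps^2]\Psi=I_3-\sum_{U\text{ split by }j}\;\sum_{U'\subseteq S}g_Ug_{U'}B_{U',U}=I_2,
\]
because $B_{\emptyset,U}=-v_U$ by Lemma~\ref{L:B}. Summing with the weights in (a) and (b) proves the result.
\end{proof}

\subsubsection{Cases in which recombination is favored}

By Lemma~\ref{L:B}, the only terms of $I_1+I_2$ that can be negative involve two separated sets of at least two loci each, one of which reaches into the region between the modifier and the other.

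\begin{thm}\label{T:mod}
For a codominant modifier, increased recombination is favored at every $y\in(0,1)$ if any one of the following holds.
\begin{itemize}
\item[(i)] There are at most three selected loci.
\item[(ii)] At most one selected locus lies between the modifier and any gap with $\kappa_j>0$.
\item[(iii)] All the rates $r_j$ are zero, or sufficiently small.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq:cq}, \eqref{eq:g} and Lemma~\ref{L:B}, every term of $I_1$ and $I_2$ is non-negative, except possibly the terms of $I_1$ with $U,U'$ separated. Such a term vanishes unless some gap $i$ with $r_i>0$ splits both $U+0$ and $U'$. There is no such gap if all rates are zero.

Suppose there is one. Then $U$ and $U'$ are disjoint and have at least two loci each, which contradicts (i). Also, gap $i$ cannot split $U$, so it lies between locus $0$ and $U$. By reflection we may assume $0\le i<\min U$. Then $U'<U$, and $U'$ contains a locus $k>i$. Thus $0<k<\min U\le j$, which contradicts (ii).

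So in these cases all terms are non-negative. Choose a gap $j$ that splits $S$ and has $\kappa_j>0$. For $W=S$, the term $v_Sq_S$ is positive by \eqref{eq:strict}, and hence $G'(0)>0$. The case of small rates follows because $G'(0)$ is continuous in $(r_j)$.
\end{proof}

\subsubsection{Cases in which recombination is disfavored}

Codominance cannot be dropped from Theorem~\ref{T:mod}. This is so even in the classical model of a modifier and two loci under constant selection.

\begin{thm}[Recessive modifiers]\label{T:rec}
Let $S=\{1,2\}$ and $r_0>0$, with all other parameters arbitrary. For a recessive modifier, there is $y_*\in(0,1/2)$ such that increased recombination is disfavored when $y<y_*$ and favored when $y>y_*$.
\end{thm}

\begin{proof}
Only $j=1$ and $W=U=S$ contribute to $\mathcal I_3$. Put $\Omega=g_1g_2-g_\emptyset g_S$. Equation \eqref{eq:g} gives
\[
\dot\Omega=-(r_0+r_1)\Omega-r_0\,g_1g_2,\qquad\Omega(u)=0 .
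\]
Since $g_1,g_2>0$ for $t>u$, we get $\Omega<0$ and so $\mathcal I_3<0$. By Theorem~\ref{T:mod}, $\mathcal I_1+\mathcal I_2>0$. Proposition~\ref{P:grad} gives the claim with $y_*=|\mathcal I_3|/(\mathcal I_1+\mathcal I_2+2|\mathcal I_3|)$.
\end{proof}

Nor can the bound of three loci be improved. The examples have two blocks of loci and two episodes of strong selection. The first episode correlates the chance disequilibria of the two blocks. The second acts after the blocks have become nearly independent within the population.

\begin{thm}[Codominant modifiers]\label{T:four}
In each of the following cases, there are positive rates $r_j$, positive continuous functions $s_k$, initial frequencies and a time $T$ such that, without mutation, increased recombination is disfavored for a codominant modifier at every $y\in(0,1)$.
\begin{itemize}
\item[(i)] There are four selected loci, and the modifier acts on one gap.
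\item[(ii)] There are $110$ selected loci, and the modifier multiplies all rates by a common factor, that is, $\kappa_j=r_j$ for all $j$.
\end{itemize}
\end{thm}

\begin{proof}
Let $S=\{1,\dots,2n\}$ with $n\ge2$, and let $J_W(u)=\sum_j\kappa_j\int_u^T(I_1+I_2)\,dt$. This is continuous in $u$, and it depends on selection and on the initial frequencies only through $\sigma=(\sigma_k)$.

\emph{Step 1. It suffices to find positive continuous $\sigma_k$ with $J_S(0)<0$.} Multiplying all $\sigma_k$ by a constant $C>0$ amounts to rescaling the coordinates, and it multiplies $J_S(0)$ by $C^{4n}$. So we may assume $\int_0^T\sigma_k<1/2$. For $0<\eta<1/4$, put
\[
p_k(t)=\eta+\int_0^t\sigma_k,\qquad\ell_k=p_k(1-p_k),\qquad s_k=\sigma_k/\ell_k .
\]
This is a model without mutation that has the given $\sigma$. Its weights $\gamma_W(u)$ lie between two positive multiples of $(\eta+u)^{-|W|}$. As $\eta\to0$, the measure $\gamma_S(u)\,du$ has mass of order $\eta^{1-2n}$ and concentrates at $u=0$. For $W\ne S$, the mass of $\gamma_W(u)\,du$ is $o(\eta^{1-2n})$. So $\mathcal I_1+\mathcal I_2<0$ for small $\eta$.

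\emph{Step 2. Two short episodes.} Let $\sigma_k(t)\,dt$ tend to a mass $1$ at time $0$ plus a mass $b_k>0$ at time $T$. By Gronwall's inequality, the flow of \eqref{eq:m} near $0$ and its derivatives stay bounded. They converge to those of the flow with selection alone during the two episodes and recombination alone in between. So it suffices to make the limit $J$ of $J_S(0)$ negative.

Selection alone, with $\int\sigma_k=b_k$, sends the polynomial $m(z)=\sum_{U\subseteq\Lambda}m_Uz^U$ to $m(z+b)/m(b)$, where $b_0=0$. After the first episode, the starting direction $S$ therefore gives $m_U=\eps/(1+\eps)$ for every non-empty $U\subseteq S$. This means $c_U=1$ and $q_U=|U|$. Likewise $g_U=1$. The second episode gives $\zeta_\emptyset(T)=\sum_{U\subseteq S}\zeta_Ub^U/\sum_{U\subseteq S}m_Ub^U$. Using the equality case of Lemma~\ref{L:comp}, we find for $0<t<T$ and $\tau=T-t$ that
\[
c_U=e^{-r(U)t},\qquad q_U=|U|c_U,\qquad g_U=e^{-r(U+0)t},\qquad v_U=b^Ue^{-r(U+0)\tau}.
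\]

Let $U,U'$ be non-empty. If $U<U'$, then $B_{U,U'}=-v_{U\cup U'}$ by Lemma~\ref{L:B}. Otherwise $U+0$ and $U'$ are not separated. In Lemma~\ref{L:comp} we then have $a*a'=d=e=0$ until the second episode, so $B_{U,U'}=-v_Ub^{U'}e^{-r(U')\tau}$. In both cases $|B_{U,U'}|\le v_Ub^{U'}e^{-r(U')\tau}$.

Put $Z_U=b^Ue^{-r(U)T}$ and $\lambda_U=r(U+0)-r(U)\ge r_0$. The pair $(U,U')$ contributes $Z_UZ_{U'}K_{U,U'}(\tau)$ to $I_1$, where
\[
K_{U,U'}(\tau)=
\begin{cases}
0&\text{if }U<U',\\
e^{-\lambda_U\tau}-e^{-(\lambda_U-r(U'))\tau}&\text{if }U'<U,\\
e^{-\lambda_U\tau}&\text{otherwise.}
\end{cases}
\]
In all cases $|K_{U,U'}(\tau)|\le e^{-r_0\tau}$. The remaining terms of $I_1$ and $I_2$ satisfy
\[
v_Uq_U\le|U|Z_Ue^{-r_0\tau},\qquad v_Ug_{U^n}g_{U^f}\le Z_Ue^{-r_0T},\qquad
g_Ug_{U'}|B_{U',U}|\le Z_UZ_{U'}e^{-r_0T}.
\]

\emph{Step 3. Two blocks.} Let $L=\{1,\dots,n\}$ and $L'=\{n+1,\dots,2n\}$. Take $r_0=r_n=3$ and all other $r_j=1$. For a constant $\chi>0$, take $b_k=\chi^{1/n}e^{(1+1/n)T}$ on $L$ and $b_k=e^{(1+1/n)T}$ on $L'$. Then $Z_L=\chi e^{2T}$ and $Z_{L'}=e^{2T}$.

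Every other $Z_U$ is $o(e^{2T})$ as $T\to\infty$. Indeed, its exponential rate is $(1+1/n)|U|-r(U)$. For a proper subset of one block, this is at most $1+|U|/n<2$. For a set that meets both blocks, $r(U)\ge|U|+1$, so it is at most $1$.

Now $\lambda_L=3$, $\lambda_{L'}=n+5$ and $r(L)=n-1$. Let $\kappa(U)$ be the sum of $\kappa_j$ over the gaps that split $U$. Step 2 gives
\[
\lim_{T\to\infty}e^{-4T}J=\frac{\kappa(L)}{3}\chi^2+\kappa(L')\Bigl[\frac1{n+5}-\chi\Bigl(\frac16-\frac1{n+5}\Bigr)\Bigr].
\]
For (i), take $n=2$, $\kappa_j=1_{\{j=3\}}$ and $\chi=7$. The limit is $-1/42$. For (ii), take $n=55$ and $\chi=9/40$. Then $\kappa(L)=\kappa(L')=54$, and the limit is $-54/4800$. In both cases $J<0$ for large $T$.
\end{proof}

\section{Reversal of interference by a linked sweep}\label{sec:sweep}

In Theorem~\ref{T:HR}, how large $N$ must be depends on the other parameters. We now show that this restriction cannot be removed. We set $N=1$, which only fixes the unit of time. The example has two loci of moderate effect next to a third at which a strong sweep occurs. The sweep carries one random two-locus haplotype to high frequency. The resulting disequilibrium has mean zero, but subsequent selection makes its mean positive.

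\begin{thm}[Failure at three loci]\label{T:sweep}
Let $N=1$ and $\Lambda=S=\{1,2,3\}$. Fix any constants $s_1,s_2>0$ and initial frequencies $p_1,p_2\in(0,1)$. There are positive constants $r_1,r_2,s_3,\mu_3$ and an initial frequency $p_3\in(0,1)$ such that, with all other mutation rates zero,
\begin{itemize}
\item[(i)] $\E D_{\{1,2\}}(X_t)>0$ for some $t>0$; and
\item[(ii)] the fixation probability of the favored allele at locus $1$ becomes strictly smaller if $r_1$ is doubled, and also if $s_2$ is replaced by $0$.
\end{itemize}
\end{thm}

Fix $\eta\in(0,1)$ and define $\lambda$ by $e^{-\lambda}=1-\eta$. For large $\alpha$, take
\[
s_3=\alpha,\qquad\mu_3=\alpha^{-1/2},\qquad p_3=\alpha^{-2},\qquad r_2=\lambda\alpha/\log\alpha .
\]
Let $Y$ be the marginal of $X$ on loci $1$ and $2$, let $\bar x=Y_0$, and let $H_k=P_k(1-P_k)$. Let $\tau$ be the first time that $P_3=1-1/K$. The \emph{iterated limit} means $\alpha\to\infty$ followed by $K\to\infty$.

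The next lemma is a version of the classical hitchhiking approximation (Maynard Smith and Haigh, 1974; Gillespie, 2000; Durrett and Schweinsberg, 2004). Our linked loci are selected and the sweep is not conditioned to occur, so we give a proof in Appendix~\ref{app}.

\begin{lemma}\label{L:sweep}
Fix $s_1,s_2,r_1\ge0$. For large $\alpha$, $\tau$ is finite almost surely and $\E\int_\tau^\infty\alpha H_3\,dt\le2/K$. In the iterated limit, $\tau\to0$ in probability and $Y_\tau$ converges in distribution to
\[
x^*=(1-\eta)\one_{\mathsf h}+\eta\bar x,
\]
where $\mathsf h$ is a random haplotype with law $\bar x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:sweep}]
Write $D=D_{\{1,2\}}$ and $R=r_1$. Let $\mathcal A$ be the generator of the model with loci $1$ and $2$ alone, in the coordinates $(P_1,P_2,D)$ of Ohta and Kimura (1969). The drifts of these coordinates are
\[
s_1H_1+s_2D,\qquad s_2H_2+s_1D,\qquad D\Bigl[\sum_{k=1}^2s_k(1-2P_k)-1-R\Bigr].
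\]
The variance rate of $P_k$ is $H_k$, and that of $D$ is $H_1H_2+(1-2P_1)(1-2P_2)D-D^2$. The covariance rate is $D$ for $(P_1,P_2)$ and $(1-2P_k)D$ for $(P_k,D)$. So for smooth $\phi(P_1,P_2)$,
\begin{equation}\label{eq:AD}
\mathcal A(D\phi)=-RD\phi+D\,\mathcal T\phi+D^2\mathcal S\phi,
\end{equation}
where $\mathcal S=\partial_1\partial_2+s_2\partial_1+s_1\partial_2$ and
\[
\mathcal T\phi=\sum_{k=1}^2\bigl[H_k(\tfrac12\partial_k^2+s_k\partial_k)\phi+(1-2P_k)(\partial_k+s_k)\phi\bigr]-\phi .
\]
Below, $o(1)$ refers to the iterated limit with $\eta$ and $R$ fixed. Constants implied by $O(\cdot)$ do not depend on $\eta$, $R$, $K$ or $\alpha$.

At $x^*$ we have $P_k=\mathsf h_k+\eta(p_k-\mathsf h_k)$ and $D=\eta(1-\eta)(\mathsf h_1-p_1)(\mathsf h_2-p_2)$. Hence $\E[D\phi](x^*)=0$ whenever $\phi$ is a function of $P_1$ plus a function of $P_2$. In general, with $\Theta=p_1(1-p_1)p_2(1-p_2)$,
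\begin{equation}\label{eq:xstar}
\E[D\phi](x^*)=\eta\,\Theta\,[\phi(1,1)-\phi(1,0)-\phi(0,1)+\phi(0,0)]+O(\eta^2).
\end{equation}
Locus $3$ adds to $Y$ a drift whose components are at most $\alpha H_3$ in size. By Lemma~\ref{L:sweep}, for smooth $f$ the process $f(Y_t)-\int_\tau^t\mathcal Af$, $t\ge\tau$, is a martingale plus a term with expected total variation $O(1/K)$.

\emph{Part (i).} We have $\mathcal AD=D\psi$ with $\psi=\sum_ks_k(1-2P_k)-1-R$. So $D$ and $\mathcal AD$ have mean zero at $x^*$. Also $\mathcal S\psi=-4s_1s_2$, and $\mathcal T\psi$ equals $8s_1s_2P_1P_2$ plus functions of one variable. By \eqref{eq:AD} and \eqref{eq:xstar}, $\E\mathcal A^2D(x^*)=8s_1s_2\Theta\eta+O(\eta^2)$. Three applications of It\^o's formula between $\tau$ and $t$, on the event $\{\tau<t\}$, give
\begin{equation}\label{eq:Dpos}
\E D(Y_t)\ge t^2\bigl[4s_1s_2\Theta\eta+O(\eta^2)\bigr]-C_Rt^3+o(1),
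\end{equation}
where $C_R=\sup|\mathcal A^3D|$.

\emph{Part (ii).} Put $\mathcal J[f]=\E\int_\tau^\infty f(Y_t)\,dt$. Since $|D|\le H_k$, the function $f=e^{2(s_1+s_2+1)P_k}$ satisfies $\mathcal Af\ge H_k$. So $\mathcal J[H_k]=O(1)$ for $k=1,2$. The drift and quadratic variation of $P_k$ are therefore integrable, and $P_k$ converges almost surely to $0$ or $1$. For smooth $f$ with $|\mathcal Af|$ bounded by a multiple of $H_1+H_2$, it follows that
\begin{equation}\label{eq:J}
\mathcal J[\mathcal Af]=\E f(Y_\infty)-\E f(x^*)+o(1).
\end{equation}
With $f=D\phi$, this reads
\begin{equation}\label{eq:iter}
R\,\mathcal J[D\phi]=\E[D\phi](x^*)+\mathcal J[D\,\mathcal T\phi]+\mathcal J[D^2\mathcal S\phi]+o(1).
\end{equation}
In particular, $\mathcal J[D\phi]=O(1/R)+o(1)$ for each fixed $\phi$.

The function $f=H_1H_2e^{-s_1P_1-s_2P_2}$ satisfies
\[
\mathcal Af=-\bigl(2+\tfrac12s_1^2H_1+\tfrac12s_2^2H_2\bigr)f+D\,\mathcal Sf,
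\]
and $f(x^*)\le\eta^2$. So \eqref{eq:J} gives $\mathcal J[H_1H_2]=O(\eta^2+1/R)+o(1)$. For $R\ge2(s_1+s_2)$ we also have
\[
\mathcal A(D^2)\le-RD^2+H_1H_2+(1-2P_1)(1-2P_2)D,
\]
and hence
\begin{equation}\label{eq:D2}
R\,\mathcal J[D^2]=O(\eta^2+1/R)+o(1).
\end{equation}

Let $\pi(P_1)=(1-e^{-2s_1P_1})/(1-e^{-2s_1})$ be the one-locus fixation probability. Then $\mathcal A\pi=s_2D\pi'$. We have $\E[D\pi'](x^*)=0$. The function $\mathcal T\pi'$ equals $-2s_2P_2\pi'(P_1)$ plus a function of $P_1$, and $\pi'(0)-\pi'(1)=2s_1$. So \eqref{eq:xstar} gives $\E[D\,\mathcal T\pi'](x^*)=4s_1s_2\Theta\eta+O(\eta^2)$.

Apply \eqref{eq:J} to $\pi$, then \eqref{eq:iter} to $\phi=\pi'$ and to $\phi=\mathcal T\pi'$, and use \eqref{eq:D2}. The fixation probability at locus $1$ is
\begin{equation}\label{eq:fix}
\E\pi(P_1(x^*))+\frac{s_2}{R^2}\bigl[4s_1s_2\Theta\eta+O(\eta^2+1/R)\bigr]+o(1).
\end{equation}
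When $s_2=0$, \eqref{eq:J} shows that it is $\E\pi(P_1(x^*))+o(1)$. The law of $x^*$ depends on neither $R$ nor $s_2$.

Now choose, in this order, $\eta$ small, $R$ large, $t$ small, $K$ large and $\alpha$ large. Then \eqref{eq:Dpos} gives (i), and \eqref{eq:fix} at $R$ and $2R$ gives (ii).
\end{proof}

\section{Discussion}

The three assertions of the Hill-Robertson theory have different ranges of validity. In a large population, negative disequilibrium and the advantage of sexuals over asexuals hold for any number of loci. They need neither weak selection nor loose linkage, and they hold for recurrent deleterious mutation as well as for sweeps. Theorem~\ref{T:mod}(i) also proves, for all parameter values, the sign that Barton and Otto (2005) found for two selected loci, in the continuous-time model with a weak codominant modifier.

Negative disequilibrium is not enough to favor a modifier. In the resident populations of Theorems~\ref{T:rec} and \ref{T:four}, every expected disequilibrium among the selected loci is negative, by Theorem~\ref{T:HR}, and yet the allele that increases recombination declines. The mechanism in Theorem~\ref{T:four} involves at least four selected loci, so it cannot be seen in a sum over pairs. Theorem~\ref{T:sweep} shows that the sign of interference also depends on the source of randomness. The many small fluctuations of drift make favored alleles hinder each other, whereas one large fluctuation caused by hitchhiking can make them help each other.

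Our results have limits. Theorems~\ref{T:HR}--\ref{T:four} concern expected values at a fixed time as $N\to\infty$, and Theorems~\ref{T:mod}--\ref{T:four} concern modifiers of small effect. We have assigned no cost to sex. The parameters in Theorems~\ref{T:four} and \ref{T:sweep} were chosen to make the proofs short, and we make no claim about the size of these effects in nature. We have not shown that a codominant modifier can be disfavored when selection is constant in time. Nor have we determined whether Theorem~\ref{T:sex} holds for every $N$.

\appendix
\section{Proofs of Lemmas \ref{L:exp}, \ref{L:coord} and \ref{L:sweep}}\label{app}

\begin{proof}[Proof of Lemma~\ref{L:exp}]
Let $\widetilde F$ be the regular field, let $\widetilde\Phi$ be its flow, and put $f_u=f\circ\widetilde\Phi_{u,T}$. Then $f_u=f\circ\Phi_{u,T}$ near $x_u$, and $\partial_uf_u+\widetilde F_u\cdot\nabla f_u=0$. By It\^o's formula,
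\[
\E f(X_T)=f(x_T)+\frac1N\int_0^T\E\,\Delta f_u(X_u)\,du+\int_0^T\E\bigl[(F_u-\widetilde F_u)\cdot\nabla f_u\bigr](X_u)\,du .
\]
The Burkholder-Davis-Gundy and Gronwall inequalities give $\E\sup_{u\le T}|X_u-x_u|^4=O(N^{-2})$. So the last integral is $O(N^{-2})$. The same identity, applied to $\Delta f_u$ at time $u$, gives $\E\,\Delta f_u(X_u)=\Delta f_u(x_u)+O(1/N)$, uniformly in $u\le T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:coord}]
Let $\mathcal Q_k$ be the mutation generator acting on functions of $h_k$, and put $\mathcal K_k=\partial_t+s_k(h_k-p_k)+\mathcal Q_k$. Then $\mathcal K_k1=\sigma_k\xi_k$. The identity $(h_k-p_k)^2=p_k(1-p_k)+(1-2p_k)(h_k-p_k)$ and the equation for $p_k$ give
\[
\mathcal K_k(h_k-p_k)=[s_k(1-2p_k)-\mu_k-\nu_k](h_k-p_k),
\]
so $\mathcal K_k\xi_k=0$. Since $w_t-\langle x,w_t\rangle=\sum_ks_k(h_k-p_k)-\sum_k\sigma_km_k$, this yields the first two terms of \eqref{eq:m}. The third follows from $\langle x_A\otimes x_{\Lambda\setminus A},\xi^U\rangle=m_{U\cap A}m_{U\setminus A}$.

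The initial state is $m=0$, and $m\equiv0$ solves \eqref{eq:m}. Under $x_u$, the functions $\xi^W$ with $W\ne\emptyset$ are uncorrelated and have variances $\gamma_W(u)$. Hence $\Delta=\frac12\sum_W\gamma_W\,\partial^2/\partial m_W^2$ at $x_u$, and Lemma~\ref{L:exp} gives \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:sweep}]
Write $P=P_3$ and $\mu=\mu_3$. Fix $K\ge16$. Until the last paragraph, limits are taken as $\alpha\to\infty$.

The drift of $P$ is $(\alpha+O(1))H_3+\mu(1-P)$, which is at least $\alpha H_3/2+\mu(1-P)$ for large $\alpha$. Since $P\le1$, it follows that $\E\tau<\infty$, that $\E\int_0^\infty\alpha H_3\,dt\le2$, and that $\E\int_\tau^\infty\alpha H_3\,dt\le2/K$. Before $\tau$ we have $P\le KH_3$, so
\begin{equation}\label{eq:r2P}
\E\int_0^\tau r_2P\,dt\le2Kr_2/\alpha\to0 .
\end{equation}
Let $Y^i$ be the distribution of two-locus haplotypes among carriers of allele $i$ at locus $3$. Wherever these are defined, It\^o's formula gives
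\begin{align*}
dY^0&=\bigl[r_2P(Y^1-Y^0)+O(1)\bigr]dt+dM^0,\\
dY^1&=\bigl[(r_2+\mu/P)(1-P)(Y^0-Y^1)+O(1)\bigr]dt+dM^1 .
\end{align*}
The components of the local martingales $M^0$ and $M^1$ have variance rates at most $1/(1-P)$ and $1/P$. By \eqref{eq:r2P}, if $\tau'\le\tau$ are stopping times that tend to $0$ in probability, then
\begin{equation}\label{eq:Y0}
\sup_{t\le\tau'}|Y^0_t-\bar x|\to0\quad\text{in probability.}
\end{equation}

\emph{Establishment.} Let $Z_h=\alpha X_{(h,1)}$ for $h\in\{0,1\}^2$, so that $|Z|:=\sum_hZ_h=\alpha P$. Let $\tau_1$ be the first time that $|Z|=K$. Because $r_2/\alpha\to0$ and $\mu\to0$, the drift of a smooth function $f(Z)$ before $\tau_1$ is
\[
\alpha\Bigl[\mathcal Bf(Z)+\mu\sum_hY^0_h\,\partial_hf(0)+o(1)|Z|\Bigr],\qquad
\mathcal B=\sum_hz_h\bigl(\tfrac12\partial_h^2+\partial_h\bigr),
\]
where the $o(1)$ is uniform. Taking $f=|z|$ gives $\E\int_0^{\tau_1}\alpha|Z|\,dt\le2K$ and $\E\tau_1\le K/(\alpha\mu)\to0$. The latter bound also holds for the remaining time, conditionally on the past at any time. So $\E(\alpha\mu\tau_1)^2\le2K^2$.

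With \eqref{eq:Y0}, these bounds show that if $\mathcal Bf=0$ and $f(0)=0$, then
\[
\E f(Z_{\tau_1})=\alpha\mu\,\E\tau_1\sum_h\bar x_h\,\partial_hf(0)+o(1).
\]
Let $\varphi(z)=1-e^{-2z}$. Taking $f=\varphi(z_h)\varphi(z_{h'})$ with $h\ne h'$ shows that every limit law of $Y^1_{\tau_1}=Z_{\tau_1}/K$ is carried by the unit masses $\one_h$. Taking $f=\varphi(z_h)$ shows that their probabilities are proportional to $\bar x_h$. Hence $Y^1_{\tau_1}$ converges in distribution to $\one_{\mathsf h}$.

\emph{Growth.} Let $\tau_2$ be the first time after $\tau_1$ at which $P$ leaves $(\sqrt K/\alpha,\,1-1/K)$. Between these times $1/P\le\alpha/4$, and the drift of $1/P$ is at most $-\frac\alpha2(1-P)/P$. Since $1/P$ starts at $\alpha/K$, the exit is at the lower end with probability at most $K^{-1/2}$, and $\E\int_{\tau_1}^{\tau_2}(1-P)/P\,dt\le2/K$.

The process $\log(P/(1-P))$ has variance rate $1/H_3$ and drift
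\[
\alpha+O(1)+\frac\mu P+\frac{2P-1}{2H_3}\ge\frac\alpha2 .
\]
So $\E(\tau_2-\tau_1)=O(\alpha^{-1}\log\alpha)$. As $1/H_3\le(1-P)/P+K+1$, we obtain
\begin{equation}\label{eq:H3}
\E\int_{\tau_1}^{\tau_2}\frac{dt}{H_3}\le\frac2K+o(1).
\end{equation}
The increment of $\log(P/(1-P))$ therefore differs from $\alpha(\tau_2-\tau_1)$ by an amount that is bounded in probability. On exit at the upper end, $\tau_2=\tau$ and this increment is $\log\alpha+O(1)$. On that event, $r_2(\tau-\tau_1)\to\lambda$ in probability.

Finally, on $[\tau_1,\tau_2]$ write $dY^1=r_2(\bar x-Y^1)\,dt+d\mathcal E$ with $\mathcal E_{\tau_1}=0$. By \eqref{eq:r2P}, \eqref{eq:Y0}, \eqref{eq:H3} and the bound $\E[r_2(\tau_2-\tau_1)]=O(1)$, we have $\sup|\mathcal E|\to0$ in probability in the iterated limit. Variation of constants gives
\[
\bigl|Y^1_{\tau_2}-\bar x-e^{-r_2(\tau_2-\tau_1)}(Y^1_{\tau_1}-\bar x)\bigr|\le2\sup|\mathcal E| .
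\]
Since $Y_\tau-Y^1_\tau=O(1/K)$ and $e^{-\lambda}=1-\eta$, the lemma follows.
\end{proof}

\section*{References}
{\small\parindent0pt\parskip2pt

Barton, N.H., 1995. Linkage and the limits to natural selection. Genetics 140, 821--841.

Barton, N.H., Otto, S.P., 2005. Evolution of recombination due to random drift. Genetics 169, 2353--2370.

Barton, N.H., Turelli, M., 1991. Natural and sexual selection on many loci. Genetics 127, 229--255.

Durrett, R., Schweinsberg, J., 2004. Approximating selective sweeps. Theor. Popul. Biol. 66, 129--138.

Felsenstein, J., 1974. The evolutionary advantage of recombination. Genetics 78, 737--756.

Felsenstein, J., Yokoyama, S., 1976. The evolutionary advantage of recombination. II. Individual selection for recombination. Genetics 83, 845--859.

Fisher, R.A., 1930. The Genetical Theory of Natural Selection. Clarendon Press, Oxford.

Gillespie, J.H., 1974. Natural selection for within-generation variance in offspring number. Genetics 76, 601--606.

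Gillespie, J.H., 2000. Genetic drift in an infinite population: the pseudohitchhiking model. Genetics 155, 909--919.

Hill, W.G., Robertson, A., 1966. The effect of linkage on limits to artificial selection. Genet. Res. 8, 269--294.

Iles, M.M., Walters, K., Cannings, C., 2003. Recombination can evolve in large finite populations given selection on sufficient loci. Genetics 165, 2249--2258.

Keightley, P.D., Otto, S.P., 2006. Interference among deleterious mutations favours sex and recombination in finite populations. Nature 443, 89--92.

Maynard Smith, J., 1968. Evolution in sexual and asexual populations. Am. Nat. 102, 469--473.

Maynard Smith, J., Haigh, J., 1974. The hitch-hiking effect of a favourable gene. Genet. Res. 23, 23--35.

Muller, H.J., 1932. Some genetic aspects of sex. Am. Nat. 66, 118--138.

Nei, M., 1967. Modification of linkage intensity by natural selection. Genetics 57, 625--641.

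Ohta, T., Kimura, M., 1969. Linkage disequilibrium due to random genetic drift. Genet. Res. 13, 47--55.

Otto, S.P., 2009. The evolutionary enigma of sex. Am. Nat. 174, S1--S14.

Otto, S.P., Barton, N.H., 1997. The evolution of recombination: removing the limits to natural selection. Genetics 147, 879--906.

Otto, S.P., Barton, N.H., 2001. Selection for recombination in small populations. Evolution 55, 1921--1931.

Roze, D., 2021. A simple expression for the strength of selection on recombination generated by interference among mutations. Proc. Natl. Acad. Sci. USA 118, e2022805118.

Roze, D., Barton, N.H., 2006. The Hill-Robertson effect and the evolution of recombination. Genetics 173, 1793--1811.

}
\end{document}
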